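\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Trop}{\mathcal{T}\!rop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Lifting inclusions of tropical schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in positive characteristic, if the tropical scheme of a
variety $Z$ is contained in that of $Y$, then $Y$ contains a torus
translate of a field conjugate of $Z$. This subvariety can be chosen
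with the same tropical scheme as $Z$, unless $Y$ contains a Hadamard
product of two conjugates of $Z$. The exception is needed. In
particular, a tropicalized line that lies scheme-theoretically on a
tropicalized smooth cubic surface comes from one of the $27$ lines.
Under further hypotheses we also lift inclusions in characteristic
zero.
\end{abstract}

\maketitle

\section{Introduction}

An inclusion $Z\subset Y$ of subvarieties of an algebraic torus $T$
gives an inclusion $\trop(Z)\subset\trop(Y)$ of tropical varieties.
The \emph{relative lifting problem} asks which tropical subvarieties
of $\trop(Y)$ arise in this way. Many do not. A smooth cubic surface
has $27$ lines, but Vigeland \cite{Vig} found smooth tropical surfaces
of every degree with infinitely many tropical lines. This has led to
obstructions and criteria for curves in particular surfaces
\cite{BK,BS,Gei}, to the study of tropical Fano schemes \cite{Lam},
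and to embeddings of the cubic surface in which the extra lines
disappear \cite{CD}.

Jeffrey and Noah Giansiracusa \cite{GG} refined $\trop(Y)$ to a
\emph{tropical scheme} $\Trop(Y)$, given by a congruence on the
semiring of tropical polynomials. Maclagan and Rinc\'on \cite{MR}
proved that $\Trop(Y)$ determines the tropical cycle of $Y$, and that
it is equivalent to the sequence of valuated matroids of the
homogenized ideal of $Y$. It does not retain every invariant: it can
lose the graded Betti numbers \cite{Lai}.

In this paper we apply the scheme structure to the relative lifting
problem, without changing the embedding. Let $K$ be an algebraically
closed field with a possibly trivial real valuation. Let $Y\subset T$
be a closed subscheme, and let $Z\subset T$ be a reduced and
irreducible closed subvariety. For a field embedding
$\sigma\colon K\to\Omega$ we write $Z^\sigma$ for the base change of
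$Z$ along $\sigma$, and call it a \emph{conjugate} of $Z$.

We say that an inclusion $\Trop(Z)\subset\Trop(Y)$ \emph{lifts} if
\[
t\cdot Z^\sigma\subset Y_\Omega
\]
for some algebraically closed valued extension $\Omega$ of $K$, some
embedding $\sigma\colon K\to\Omega$ preserving the valuation, and some
$t\in T(\Omega)$ with $\val(t)=0$. Both $\sigma$ and $t$ have to be
allowed, because $t\cdot Z^\sigma$ has the same tropical scheme as
$Z$. We say that $Y$ \emph{contains a $d$-fold Hadamard product of
$Z$} if
\[
t\cdot Z^{\sigma_1}\cdots Z^{\sigma_d}\subset Y_\Omega
\]
for some algebraically closed extension $\Omega$, embeddings
$\sigma_i\colon K\to\Omega$, and $t\in T(\Omega)$. Here the product is
taken in $T$, and valuations play no role. Our main result is the
following.

\begin{theorem}\label{t:main}
Suppose that $K$ has positive characteristic and that
$\Trop(Z)\subset\Trop(Y)$.
\begin{enumerate}
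\item Over an extension of $K$, the scheme $Y$ contains a translate of
a conjugate of $Z$. In particular, if the valuation is trivial then
the inclusion lifts.
\item For any valuation, if $Y$ contains no twofold Hadamard product
of $Z$ then the inclusion lifts.
\end{enumerate}
\end{theorem}

No smoothness, genericity, or transversality is assumed. The
hypothesis in the second part cannot be removed
(Example~\ref{e:square}), but it is mild (Remark~\ref{r:mild}). For
lines it gives the following.

\begin{corollary}\label{c:lines}
Suppose that $K$ has positive characteristic, and that the closed
subscheme $X\subset\mathbb P^n$ contains no plane and no quadric
surface. Let $L\subset\mathbb P^n$ be a line meeting $T$. Then
$\Trop(L\cap T)\subset\Trop(X\cap T)$ if and only if, over a valued
extension of $K$, there is a line $L'$ on $X$ with
$\Trop(L'\cap T)=\Trop(L\cap T)$.

In particular, if $X$ is a smooth cubic surface, the tropicalized
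lines that are subschemes of $\Trop(X\cap T)$ are exactly the
tropicalizations of those of its $27$ lines that meet $T$.
\end{corollary}

For other fields we need a hypothesis on the position of $\trop(Z)$. A
\emph{free chord} is a pair of distinct points $w_0,w_1\in\trop(Z)$
such that the open segment between them misses $\trop(Y)$, and such
that $\trop(Y)$ agrees near each $w_\alpha$ with an affine space
$w_\alpha+L_\alpha$. We write $M_\alpha$ for the lattice of exponents
orthogonal to $L_\alpha$. If $Y$ is a hypersurface, a free chord
exists as soon as $\trop(Z)$ meets the relative interiors of two
facets of one region of the complement of $\trop(Y)$.

\begin{theorem}\label{t:chord}
Let $K$ have any characteristic. Suppose that
$\Trop(Z)\subset\Trop(Y)$ and that there is a free chord. The
inclusion lifts in each of the following cases:
\begin{enumerate}
\item the residue field of $K$ has positive characteristic;
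\item for $\alpha=0,1$, there are two monomials with exponents in
$M_\alpha$ that are algebraically independent on $Z$.
\end{enumerate}
\end{theorem}

These theorems leave open the case of curves in residue characteristic
zero, and thus Corollary~\ref{c:lines} over the complex Puiseux
series. They concern tropicalizations only, and not the nonrealizable
tropical ideals of \cite{MRideals}.

The proofs use polynomials of very large degree. In a single degree
the analogous statement is false, since an inclusion of realizable
tropical linear spaces need not be realizable \cite{BEZ}. The closest
antecedent of our method is the theorem of B\'erczi, Geh\'er, Imolay,
Lov\'asz, Padr\'o, and Schwarcz \cite{BGILPS} that a connected matroid
is representable over a skew field if it has all iterated tensor
products with $U_{2,3}$. We use the Frobenius map to find structures
of this kind in the matroids of $Y$ and $Z$ simultaneously. The
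induction on unions of flats that makes this possible is modeled on
the passage from a polynomial functor to its top cross-effect
\cite{EM}.

In Section~\ref{s:prelim} we express the failure of lifting as a
finite identity. Theorem~\ref{t:main} and Corollary~\ref{c:lines} are
proved in Section~\ref{s:frobenius}, and Theorem~\ref{t:chord} in
Section~\ref{s:chords}.

\section{Tropical subschemes and obstructions to lifting}
\label{s:prelim}

In this section we restate the inclusion $\Trop(Z)\subset\Trop(Y)$ in
terms of linear functionals, and describe the obstruction to lifting
it. The characteristic of $K$ is arbitrary.

Set $M=\mathbb Z^n$ and $R=K[x_1^{\pm1},\dots,x_n^{\pm1}]$, and write
$h=\sum_{u\in M}h_ux^u$ for an element of $R$. We put
$|a|=e^{-\val(a)}$ for $a\in K$, and $[m]=\{1,\dots,m\}$. The ideals
of $Y$ and $Z$ are denoted by $I$ and $P$.

The ideal $\trop(I)$ consists of the tropical linear combinations of
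the polynomials $\trop(f)=\bigoplus_u\val(f_u)\odot x^u$ with
$f\in I$. The scheme $\Trop(Y)$ is defined by the congruence generated
by identifying each $\trop(f)$ with the polynomials obtained from it
by deleting one term. We write $\Trop(Z)\subset\Trop(Y)$ if the
congruence of $Y$ is contained in that of $Z$.

By \cite[Theorem 1.1]{MR}, this congruence, the ideal $\trop(I)$, and
the valuations of the Pl\"ucker coordinates of the graded pieces of
the homogenization of $I$ determine one another. The constructions
given there between congruences and ideals preserve containment, so
\[
\Trop(Z)\subset\Trop(Y)\quad\Longleftrightarrow\quad
\trop(I)\subset\trop(P).
\]
The description by Pl\"ucker coordinates shows that $\Trop$ is
unchanged by valuation-preserving base change and by translations of
valuation zero. Thus the existence of a lift $(\Omega,\sigma,t)$
implies the inclusion.

\begin{definition}
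Let $W$ be the dual vector space of $K[Z]=R/P$. We view $\ell\in W$ as
the function $u\mapsto\ell(x^u)$ on $M$. For example, a point
$z\in Z(K)$ gives $\ev_z(u)=z^u$. For $\ell\in W$ and $h\in R$ we set
\[
\|h\|_\ell=\max_u|h_u\,\ell(u)|
\qquad\text{and}\qquad
[h]_\ell=\inf_{f\in I}\|h+f\|_\ell .
\]
Both are ultrametric seminorms on the vector space $R$.
\end{definition}

Call a tropical polynomial with coefficients $F_u$ \emph{orthogonal}
to $\ell$ if $\min_u(F_u+\val\ell(u))$ is infinite or attained at
least twice. By duality for valuated matroids \cite{MT}, the ideal
$\trop(P)$ consists exactly of the tropical polynomials orthogonal to
every $\ell\in W$.

\begin{lemma}\label{l:orth}
If $\Trop(Z)\subset\Trop(Y)$, then $[1]_\ell=1$ for every $\ell\in W$
with $\ell(0)=1$.
\end{lemma}

\begin{proof}
Otherwise there is $f\in I$ with $\|1+f\|_\ell<1$. Then
$|f_0\ell(0)|=1$ and $|f_u\ell(u)|<1$ for $u\ne0$. Thus $\trop(f)$ is
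not orthogonal to $\ell$, although it lies in $\trop(P)$.
\end{proof}

We now turn to the obstruction. Tensor products are over the prime
field unless indicated otherwise. Let $\mathcal R_d$ be the Laurent
polynomial ring in $t_1,\dots,t_n$ over $K^{\otimes(d+1)}$. For
$h\in R$ and $\mathbf v=(v_1,\dots,v_d)\in W^d$ put
\[
\langle h;\mathbf v\rangle=\sum_u
\bigl(h_u\otimes v_1(u)\otimes\dots\otimes v_d(u)\bigr)\,t^u
\in\mathcal R_d .
\]
Fix $\ell_0\in W$ with $\ell_0(0)=1$. A \emph{$d$-fold identity} is an
equation
\begin{equation}\label{eq:identity}
\sum_{j=0}^r\langle h_j;\mathbf v_j\rangle=0
\quad\text{in }\mathcal R_d,\qquad
\text{where } h_0=1 \text{ and } \mathbf v_0=(\ell_0,\dots,\ell_0).
\end{equation}
The term with $j=0$ equals $1$. When $d=1$ we write $\ell_j$ for
$\mathbf v_j$.

We will use two results of Berkovich \cite[Theorems 1.2.1 and
1.3.1]{Ber}. A nonzero commutative Banach ring has a bounded
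multiplicative seminorm, and the spectral radius of an element is the
maximum of its values under all such seminorms.

\begin{proposition}\label{p:identity}
\begin{enumerate}
\item If $Y$ contains no $d$-fold Hadamard product of $Z$, then there
is a $d$-fold identity with $h_j\in I$ for all $j\ge1$.
\item If there is no lift, then there is a onefold identity in which,
for each $j\geq1$, either $h_j\in I$ or $\|h_j\|_{\ell_j}<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathfrak a_d$ be the set of finite sums of elements
$\langle f;\mathbf v\rangle$ with $f\in I$. This is an ideal of
$\mathcal R_d$, since $I$ and $W$ are stable under scalars and under
translation of exponents.

Suppose that $\mathcal R_d/\mathfrak a_d$ maps to an algebraically
closed field $\Omega$. The first tensor factor makes $\Omega$ an
extension of $K$, the others give embeddings
$\sigma_1,\dots,\sigma_d$, and the variables give a point
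$t\in T(\Omega)$. For $f\in I$ and $z_i\in Z(K)$, the element
$\langle f;\ev_{z_1},\dots,\ev_{z_d}\rangle$ maps to
$f(t\,\sigma_1(z_1)\cdots\sigma_d(z_d))$, which is therefore zero. As
$\sigma_i(Z(K))$ is Zariski dense in $Z^{\sigma_i}$, we get
$tZ^{\sigma_1}\cdots Z^{\sigma_d}\subset Y_\Omega$. Under the
hypothesis of the first part we thus have $-1\in\mathfrak a_d$, as
required.

For the second part, give $\mathcal R_1/\mathfrak a_1$ the
submultiplicative seminorm
\[
\|\theta\|=\inf\Bigl\{\max_i|c_i||a_i| \;:\;
\theta\equiv\sum_i(c_i\otimes a_i)t^{u_i}\bmod\mathfrak a_1\Bigr\}.
\]
Suppose that $\|1\|=1$. The separated completion is then nonzero, so
there is a multiplicative seminorm $|\cdot|'\le\|\cdot\|$. We have
$|c\otimes1|'\le|c|$, $|1\otimes a|'\le|a|$, and $|t^u|'\le1$.
Applying these inequalities to inverses shows that they are
equalities. Let $\Omega$ be an algebraic closure of the fraction field
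of the quotient by the kernel of $|\cdot|'$, with an extension of this
absolute value. The previous paragraph now gives a lift.

Hence $\|1\|<1$. So $-1$ is the sum of an element of $\mathfrak a_1$
and of terms $(c\otimes a)t^u$ with $|c||a|<1$. Each such term equals
$\langle cx^u;\ell\rangle$, where $\ell$ is a multiple of an
evaluation with $\ell(u)=a$.
\end{proof}

Cosets of subtori can be handled directly. We use the Fundamental
Theorem \cite[Theorem 3.2.3]{MS}: over an algebraically closed field
with value group $\mathbb R$, each point $w$ of the tropicalization of
a variety is the valuation of a point of the variety, and these points
are Zariski dense if the variety is irreducible.

Let $M_Z$ be the saturated lattice of those $u$ for which $x^u$ is
constant on $Z$, and let $T_Z$ be the subtorus on which these
monomials equal $1$. Then $Z\subset zT_Z$ for every $z\in Z(K)$. Write
$f^\circ$ for the part of $f$ supported in $M_Z$. The set
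$I^\circ=\{f^\circ:f\in I\}$ is an ideal of $K[M_Z]$. We have
$f=\sum_vx^v(x^{-v}f)^\circ$, where $v$ runs over representatives of
$M/M_Z$, and so
\begin{equation}\label{eq:coset}
yT_Z\subset Y\quad\text{whenever $I^\circ$ vanishes at $y\in T$.}
\end{equation}

\begin{lemma}\label{l:coset}
If $Z$ is a coset of a subtorus, then every inclusion
$\Trop(Z)\subset\Trop(Y)$ lifts.
\end{lemma}

\begin{proof}
Write $Z=zT_Z$. The function equal to $z^u$ on $M_Z$ and to zero
elsewhere lies in $W$. Every $\trop(f)$ with $f\in I$ is orthogonal to
it, so $\val(z)$ lies in the tropicalization of the zero set of
$I^\circ$. Over a valued extension, $I^\circ$ thus has a zero $y$ with
$\val(y)=\val(z)$. By \eqref{eq:coset} we may take $t=y/z$.
\end{proof}

\section{Positive characteristic}\label{s:frobenius}

Throughout this section $K$ has characteristic $p>0$, and $q$ denotes
a power of $p$. We prove Theorem~\ref{t:main} by converting the
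identities of Proposition~\ref{p:identity} into functionals that
contradict Lemma~\ref{l:orth}. The first step shows that functionals
can be prescribed independently at different scales.

\begin{lemma}\label{l:scales}
Let $A\subset M$ be finite. For all sufficiently large $q$ and all
$\mu,\ell\in W$ there is $\Lambda\in W$ with
\[
\Lambda(a+qu)=\mu(a)\,\ell(u)^q
\qquad\text{for all } a\in A \text{ and } u\in M .
\]
\end{lemma}

\begin{proof}
Let $F$ be the function field of $Z$, and let $V\subset F$ be the
$K$-span of the $x^a$ with $a\in A$, with basis $f_1,\dots,f_m$. We
have $\bigcap_qF^q=K$, since a nonzero element of the intersection has
trivial divisor on a normal projective model of $Z$.

The dimension of the $F^q$-span of $V$ is nondecreasing in $q$, so it
takes a constant value $s$ for $q\ge q_0$. We may assume that
$f_1,\dots,f_s$ are independent over $F^{q_0}$. They are then a basis
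of the $F^q$-span for every $q\ge q_0$. The unique coefficients
expressing any $f_i$ in this basis lie in every $F^q$, and hence in
$K$. Thus $s=m$.

For $q\ge q_0$, the sum of the spaces $\{f_ih^q:h\in K[Z]\}$ is
therefore direct. The rule $f_ih^q\mapsto\mu(f_i)\ell(h)^q$ defines a
$K$-linear functional on it. Let $\Lambda$ be any extension to $K[Z]$.
\end{proof}

\begin{definition}
For functions $\nu_1,\dots,\nu_k$ on $M$, let $N(\nu_1,\dots,\nu_k)$
be the span of the monomials $x^u$ such that $\nu_i(u)=0$ for at least
one $i$. We say that $(U_k)$ holds if
\[
1\notin I+N(\nu_1,\dots,\nu_k)
\quad\text{for all }\nu_1,\dots,\nu_k\in W\text{ with }\nu_i(0)=1 .
\]
\end{definition}

In terms of the matroids of linear dependence among monomials, $(U_k)$
says that a union of $k$ flats of $Z$ is a flat of $Y$. Clearly
$(U_{k+1})$ implies $(U_k)$, and by Lemma~\ref{l:orth} the inclusion
$\Trop(Z)\subset\Trop(Y)$ implies $(U_1)$. The central observation is
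that one failure of $(U_{k+1})$ is enough to encode $k$-linear algebra
over $\mathbb F_p$ in the supports of polynomials.

\begin{proposition}\label{p:multilinear}
Suppose that $k\geq1$ and that $(U_{k+1})$ fails. Let $E$ be a finite
$\mathbb F_p$-vector space and let $e_0\in E$. There are
$\mu_1,\dots,\mu_k\in W\otimes E$, viewed as functions
$M\to K\otimes E$, with $\mu_i(0)=e_0$, and there is an
$\mathbb F_p$-multilinear map
\[
g\colon E^k\longrightarrow R/\bigl(I+N(\mu_1,\dots,\mu_k)\bigr)
\]
with the following properties.
\begin{enumerate}
\item[(a)] $g(e_0,\dots,e_0)=1$.
\item[(b)] Each $g(v_1,\dots,v_k)$ is represented by a linear
combination of monomials $x^b$ with $\mu_i(b)\in Kv_i$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $(U_{k+1})$ fails, there are $\nu_0,\dots,\nu_k\in W$ taking the
value $1$ at $0$, and polynomials $\lambda_0\in N(\nu_1)$,
$\lambda_1\in N(\nu_0)$, and $\lambda_*\in N(\nu_2,\dots,\nu_k)$ whose
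sum is $1$ modulo $I$. Here $\lambda_*=0$ if $k=1$. For every $q$ we
then have
\begin{equation}\label{eq:unity}
\lambda_0^q+\lambda_1^q+\lambda_*^q\equiv1\pmod I .
\end{equation}
Let $B$ consist of $0$ and the supports of
$\lambda_0,\lambda_1,\lambda_*$. Choose a list $e_1,\dots,e_m$ with
sum $e_0$ in which every element of $E$ occurs at least three times.
For $S\subset[m]$ put $e_S=\sum_{j\in S}e_j$.

We first construct the $\mu_i$. A \emph{level} is a pair $s=(i,S)$
with $i\in[k]$ and $S\subset[m]$. For such a level and $j\in[m]$, set
$\nu^s_{ij}=\nu_1$ if $j\in S$ and $\nu^s_{ij}=\nu_0$ if $j\notin S$.
For $i'\ne i$ set $\nu^s_{i'j}=\nu_{\beta(i')}$, where $\beta$ is a
fixed bijection from $[k]\setminus\{i\}$ to $\{2,\dots,k\}$. Order the
levels and apply Lemma~\ref{l:scales} to them in turn. This gives
powers $q_s$ of $p$ and functionals $\mu_{ij}\in W$ with
\begin{equation}\label{eq:product}
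\mu_{ij}\Bigl(\sum_sq_sb_s\Bigr)=\prod_s\nu^s_{ij}(b_s)^{q_s}
\qquad\text{for all choices of } b_s\in B .
\end{equation}
Put $\mu_i=\sum_j\mu_{ij}\otimes e_j$ and $N=N(\mu_1,\dots,\mu_k)$.
Then $\mu_i(0)=e_0$.

A \emph{word} $\epsilon$ assigns a letter $\epsilon_s\in\{0,1,*\}$ to
each level. Put $\lambda^\epsilon=\prod_s\lambda_{\epsilon_s}^{q_s}$.
Every exponent of $\lambda^\epsilon$ has the form $b=\sum_sq_sb_s$
with $b_s\in\supp(\lambda_{\epsilon_s})$. If some $\epsilon_s=*$, then
one of $\nu_2,\dots,\nu_k$ vanishes at $b_s$, so some $\mu_{i'}$
vanishes at $b$. If no letter is $*$, then by \eqref{eq:product} we
can have $\mu_{ij}(b)\ne0$ only when $\epsilon_{(i,S)}=1$ for exactly
those $S$ that contain $j$. Hence $\lambda^\epsilon\in N$, unless
there is $\mathbf j=(j_1,\dots,j_k)\in[m]^k$ such that
\[
\epsilon_{(i,S)}=1\ \text{ if } j_i\in S,\qquad
\epsilon_{(i,S)}=0\ \text{ if } j_i\notin S .
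\]
Different $\mathbf j$ give different words. Let $g_{\mathbf j}$ be the
class in $R/(I+N)$ of the corresponding $\lambda^\epsilon$.

Multiply the congruences \eqref{eq:unity} for $q=q_s$ over all levels.
Alternatively, given $S_1,\dots,S_k\subset[m]$, use the factor
$\lambda_1^{q_s}$ at the levels $(i,S_i)$, and \eqref{eq:unity} at the
others. Expanding, we obtain in $R/(I+N)$
\begin{equation}\label{eq:boxes}
1=\sum_{\mathbf j\in[m]^k}g_{\mathbf j},
\qquad\qquad
\prod_{i=1}^k\lambda_1^{q_{(i,S_i)}}
=\sum_{\mathbf j\in S_1\times\dots\times S_k}g_{\mathbf j}.
\end{equation}
Let $b$ be an exponent of the product in the second equation. By
\eqref{eq:product}, with $b_s=0$ at the remaining levels,
$\mu_{ij}(b)$ is zero for $j\notin S_i$ and is independent of $j$ for
$j\in S_i$. Therefore
\begin{equation}\label{eq:type}
\mu_i(b)\in Ke_{S_i}\qquad\text{for all } i .
\end{equation}
In particular, the second sum in \eqref{eq:boxes} is zero if some
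$e_{S_i}=0$.

Fix all entries of $\mathbf j$ but one, and write $\gamma_j$ for
$g_{\mathbf j}$ as a function of the remaining entry. We have shown
that $\sum_{j\in S}\gamma_j=0$ whenever $e_S=0$. If $e_j=e_{j'}$,
choose $j''\notin\{j,j'\}$ with $e_{j''}=-e_j$. Then
$\gamma_j=-\gamma_{j''}=\gamma_{j'}$, so $\gamma_j$ is an odd function
of $e_j$. Taking three distinct indices with $e_j+e_{j'}+e_{j''}=0$
shows that this function is additive.

Thus $g(e_{j_1},\dots,e_{j_k})=g_{\mathbf j}$ defines a multilinear
map. Property (a) is the first equation of \eqref{eq:boxes}, and (b)
is \eqref{eq:type} for singletons $S_i$.
\end{proof}

We next place an identity at a scale above all those used so far.

\begin{proposition}\label{p:transfer}
Suppose that $k\ge1$, that $(U_{k+1})$ fails, and that we are given a
$k$-fold identity \eqref{eq:identity}. There are $G_1,\dots,G_r\in R$
and a constant $C$ such that, for all sufficiently large $q$, there
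are $\Lambda_1,\dots,\Lambda_k\in W$ with $\Lambda_i(0)=1$ and
\begin{equation}\label{eq:transfer}
1+\sum_{j=1}^rh_j^qG_j\in I+N(\Lambda_1,\dots,\Lambda_k).
\end{equation}
If $k=1$ then moreover
$\|h_j^qG_j\|_{\Lambda_1}\le C\,\|h_j\|_{\ell_j}^q$ for all $j$.
\end{proposition}

\begin{proof}
Let $E\subset W$ be the $\mathbb F_p$-span of the entries of the
$\mathbf v_j$, and apply Proposition~\ref{p:multilinear} with
$e_0=\ell_0$. For $\mathbf v\in E^k$ choose a representative
$G(\mathbf v)$ of $g(\mathbf v)$ as in (b). By (a) we may take
$G(\mathbf v_0)=1$. Put $G_j=G(\mathbf v_j)$.

For $A\subset M$, let $N_A$ be the span of those monomials of
$N(\mu_1,\dots,\mu_k)$ whose exponents lie in $A$. Since $E$ is
finite, we can choose a finite set $A$ that contains the supports of
all $G(\mathbf v)$, and for which $G$ is multilinear modulo $I+N_A$.

For $u\in M$ define $\pi_u\colon K\otimes E\to K$ by
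$\pi_u(c\otimes v)=c\,v(u)^q$. For large $q$, Lemma~\ref{l:scales}
gives $\Lambda_i\in W$ with
\[
\Lambda_i(a+qu)=\pi_u(\mu_i(a))\qquad\text{for } a\in A,\ u\in M .
\]
We have $\Lambda_i(0)=\ell_0(0)^q=1$. Put
$N'=N(\Lambda_1,\dots,\Lambda_k)$. Then $x^{qu}N_A\subset N'$, and by
(b) we have $x^{qu}G(\mathbf v)\in N'$ if some $v_i(u)=0$. For fixed
$u$, the map
\[
K\times E^k\longrightarrow R/(I+N'),\qquad
(c,\mathbf v)\longmapsto c^qx^{qu}G(\mathbf v)
\]
is therefore $\mathbb F_p$-multilinear, and it factors through
$K\otimes(E/E_u)^{\otimes k}$, where $E_u=\{v\in E:v(u)=0\}$.
Evaluation at $u$ embeds this tensor product in $K^{\otimes(k+1)}$.
The coefficient of $t^u$ in \eqref{eq:identity} is zero, so
\[
\sum_{j=0}^r(h_j)_u^q\,x^{qu}\,G(\mathbf v_j)\in I+N' .
\]
Summing over $u$ gives \eqref{eq:transfer}.

Finally, let $k=1$. For $a\in\supp(G_j)$ write
$\mu_1(a)=c_a\otimes\ell_j$. Then $\Lambda_1(a+qu)=c_a\ell_j(u)^q$.
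The inequality follows, with $C$ the largest of the finitely many
numbers $|(G_j)_a\,c_a|$, which do not depend on $q$.
\end{proof}

\begin{proposition}\label{p:hadamard}
If $(U_d)$ holds, then $Y$ contains a $d$-fold Hadamard product of
$Z$.
\end{proposition}

\begin{proof}
Suppose first that $(U_k)$ holds for all $k$. We claim that
$1\notin I^\circ$. Otherwise $I$ contains a polynomial
$1+\sum_{i=1}^kc_ix^{u_i}$ with $u_i\notin M_Z$. As $1$ and $x^{u_i}$
are linearly independent on $Z$, there is $\nu_i\in W$ with
$\nu_i(0)=1$ and $\nu_i(u_i)=0$, contrary to our assumption. So
$I^\circ$ has a zero $y\in T(K)$. For $z\in Z(K)$,
Equation~\eqref{eq:coset} gives
$yz^{-d}Z\cdots Z\subset yT_Z\subset Y$.

Otherwise there is $k\ge d$ such that $(U_k)$ holds and $(U_{k+1})$
fails. If $Y$ contained no $k$-fold Hadamard product of $Z$,
Proposition~\ref{p:identity} would give a $k$-fold identity with
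$h_j\in I$ for $j\geq1$. Then \eqref{eq:transfer} would contradict
$(U_k)$. So $Y$ contains a $k$-fold product, and we obtain a $d$-fold
product by choosing a point in each of $k-d$ factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The inclusion implies $(U_1)$, so the first part is
Proposition~\ref{p:hadamard} with $d=1$. If the valuation on $K$ is
trivial, we get a lift by giving $\Omega$ the trivial valuation.

Under the hypothesis of the second part, $(U_2)$ fails by
Proposition~\ref{p:hadamard}. Suppose that there is no lift. Apply
Proposition~\ref{p:transfer}, with $k=1$, to the identity in the
second part of Proposition~\ref{p:identity}. For large $q$, each
$h_j^qG_j$ either lies in $I$ or has $\|h_j^qG_j\|_{\Lambda_1}<1$. The
seminorm $[\,\cdot\,]_{\Lambda_1}$ vanishes on $I+N(\Lambda_1)$, so
\eqref{eq:transfer} gives $[1]_{\Lambda_1}<1$. This contradicts
Lemma~\ref{l:orth}.
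\end{proof}

\begin{remark}\label{r:mild}
If $Z$ is not a coset of a subtorus, then
$\dim(Z^{\sigma_1}Z^{\sigma_2})>\dim Z$. Indeed, otherwise all the
translates $zZ^{\sigma_2}$ with $z\in Z^{\sigma_1}$ coincide, so the
stabilizer of $Z^{\sigma_2}$ has dimension $\dim Z$. Together with
Lemma~\ref{l:coset}, this shows that if $Y$ is an irreducible surface
that is not the closure of a product of two curves in $T$, then
\emph{every} inclusion of a tropicalized irreducible curve in
$\Trop(Y)$ lifts.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:lines}]
The existence of $L'$ implies the inclusion. For the converse put
$Z=L\cap T$ and $Y=X\cap T$. By Lemma~\ref{l:coset} we may assume that
$Z$ is not a coset. By Remark~\ref{r:mild}, the closure of a twofold
Hadamard product of $Z$ is then a surface. It is the image of
$\mathbb P^1\times\mathbb P^1$ under a rational map given by bilinear
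forms, so it is a plane or a quadric. As $K$ is algebraically closed,
$X$ contains no such surface over any extension. By
Theorem~\ref{t:main} there is a lift, and we let $L'$ be the closure
of $tZ^\sigma$. The lines on a smooth cubic surface are all defined
over $K$, which gives the last statement.
\end{proof}

The following example shows that Hadamard products do produce
inclusions that fail to lift. It is valid in any characteristic other
than two, including zero. The tropical line has the snowflake shape
used in \cite[Section 3]{Lam}.

\begin{example}\label{e:square}
Let $K$ be the field of Hahn series in $s$ with real exponents over an
algebraically closed field, and let $\tau$ be the automorphism that
doubles exponents. Put
\[
(a_0,\dots,a_5)=(0,\,s,\,1,\,1+s,\,-1,\,-1+s).
\]
In the torus of $\mathbb P^5$, let $Z'$ be the line parametrized by
$[y-a_0:\dots:y-a_5]$, and put $Z=(Z')^\tau$. Let $Y$ be the closure
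of $Z'Z'$. It is the plane of points $[Q(a_0):\dots:Q(a_5)]$ with
$\deg Q\le2$.

For $f\in I$ we have $\sum_uf_u\,x^u\otimes x^u=0$ in
$K[Z']\otimes_KK[Z']$. Hence for $\ell\in W$ the function
$u\mapsto(\tau^{-1}\ell(u))^2$ annihilates $I$. It has the same
valuations as $\ell$, so $\trop(f)$ is orthogonal to $\ell$. Thus
$\Trop(Z)\subset\Trop(Y)$.

The Pl\"ucker coordinates of $Z$ have valuations $2\val(a_i-a_j)$.
Those of a line in $Y_\Omega$ are $(a_i-a_j)B(a_i,a_j)$, where
$B(x,y)=\alpha+\beta(x+y)+\gamma xy$ is nonzero. We scale $B$ so that
the least valuation of a coefficient is zero. A lift would satisfy
$\val B(a_i,a_j)=\val(a_i-a_j)+c$, where $c=\val B(a_0,a_2)\ge0$. The
reduction of $B(x,x)=\alpha+2\beta x+\gamma x^2$ would then vanish at
$0$, $1$, and $-1$, which is impossible.
\end{example}

\section{Free chords}\label{s:chords}

This section is devoted to Theorem~\ref{t:chord}, whose hypotheses we
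assume throughout. We follow the case $k=1$ of
Section~\ref{s:frobenius}, with functionals concentrated at the two
ends of the chord in place of $\nu_0$ and $\nu_1$, and with estimates
in place of exact vanishing.

A lift over a valued extension of $K$ restricts to a lift over $K$, so
we may assume that the value group is $\mathbb R$. Let $\mathcal O$ be
the valuation ring. For $w\in\mathbb R^n$ put
$\|h\|_w=\max_u|h_u|e^{-w\cdot u}$, and set
$\|h\|=\max(\|h\|_{w_0},\|h\|_{w_1})$. Call $b\in M_\alpha$
\emph{positive} if $b\cdot(w_{1-\alpha}-w_\alpha)>0$. Since the chord
leaves $\trop(Y)$, its direction is not in the rational subspace
$L_\alpha$. So positive elements exist, and they span
$M_\alpha\otimes_{\mathbb Z}\mathbb Q$.

The first lemma replaces Lemma~\ref{l:scales}.

\begin{lemma}\label{l:periodic}
Fix $\alpha\in\{0,1\}$ and a finite set $A\subset M$. There are a
finite set $X_\alpha\subset Z(K)$ of points of valuation $w_\alpha$,
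and a point $z_\alpha\in X_\alpha$, with the following properties.
\begin{enumerate}
\item[(a)] Every $\ell\in W$ agrees on $A$ with a linear combination
of the $\ev_\zeta$ with $\zeta\in X_\alpha$.
\item[(b)] For each $\delta>0$ there is a positive
$b_\alpha\in M_\alpha$ with $|(\zeta/z_\alpha)^{b_\alpha}-1|\le\delta$
for all $\zeta\in X_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V\subset K[Z]$ be the span of the $x^a$ with $a\in A$. Property
(a) says that no nonzero element of $V$ vanishes on $X_\alpha$. Any
set with this property has a finite subset with the same property.

Suppose that the residue characteristic is $p>0$. Choose $z\in Z(K)$
of valuation $w_\alpha$. The points $\zeta\in Z(K)$ with
$|\zeta_i/z_i-1|<1$ for all $i$ are Zariski dense in $Z$. To see this,
choose $c_i\in K$ with $0<|c_i/z_i-1|<1$, adjoin the functions
$x_i-c_i$ as further torus coordinates, and apply the Fundamental
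Theorem to the valuation of $z$. For each such $\zeta$ and each $b$,
the sequence $(\zeta/z)^{p^eb}$ tends to $1$ as $e\to\infty$. So (b)
holds for any finite set of these points, with $z_\alpha=z$.

In the second case there are positive $b',b''$ for which
$\phi=(x^{b'},x^{b''})$ maps $Z$ dominantly to $(K^*)^2$. Choose
$z\in Z(K)$ of valuation $w_\alpha$ such that the fiber of $\phi$
through $z$ has codimension two. For $m\ge1$ put $b=b'+mb''$, and let
$D_m$ be an irreducible component through $z$ of the divisor $x^b=z^b$
on $Z$. Then $\phi(D_m)$ is not a point, so it is dense in a curve
$y_1y_2^m=z^b$, which has degree $m+1$.

If a nonzero element of $V$ vanishes on $D_m$, then $D_m$ is a
component of its zero set. B\'ezout's theorem then bounds the degree
of $D_m$, and hence that of its image, independently of $m$. So for
large $m$ no such element exists. The points of $D_m$ of valuation
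$w_\alpha$ are Zariski dense in $D_m$ and satisfy $(\zeta/z)^b=1$. We
choose $X_\alpha$ among them, with $z_\alpha=z$.
\end{proof}

The second lemma replaces \eqref{eq:unity}.

\begin{lemma}\label{l:unity}
For $\alpha=0,1$ let $z_\alpha\in T(K)$ have valuation $w_\alpha$, let
$b_\alpha\in M_\alpha$ be positive, and put
$y_\alpha=(x/z_\alpha)^{b_\alpha}\in R$. For each $\delta>0$ there are
$\lambda_\alpha\in\mathcal O[y_\alpha]$ and $\lambda_*\in R$ with
\[
\lambda_0+\lambda_1+\lambda_*\equiv1\pmod I,\qquad
\|\lambda_\alpha\|_{w_{1-\alpha}}\le\delta,\qquad
\|\lambda_*\|\le\delta .
\]
\end{lemma}

\begin{proof}
We have $\|y_\alpha\|_{w_\alpha}=1$ and
$\|y_\alpha\|_{w_{1-\alpha}}<1$. The initial degeneration of $Y$ at
$w_\alpha$ has tropicalization $L_\alpha$ \cite[Lemma 3.3.6]{MS}.
Since tropicalization commutes with monomial maps
\cite[Corollary 3.2.13]{MS}, the monomial $x^{b_\alpha}$ takes only
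finitely many values on this degeneration, all of them nonzero. Hence
there is $\phi_\alpha\in y_\alpha\mathcal O[y_\alpha]$ such that
$|1-\phi_\alpha|<1$ at every point of $Y$ of valuation $w_\alpha$,
over any valued extension of $K$.

Give $R/I$ the quotient seminorm of $\|\cdot\|$. A bounded
multiplicative seminorm on $R/I$ comes from a point of $Y$ whose
valuation $w$ satisfies $w\cdot u\ge\min(w_0\cdot u,w_1\cdot u)$ for
all $u\in M$. Then $w$ lies on the closed chord, so it is $w_0$ or
$w_1$. Since $\|\phi_\alpha\|\le1$, the element
$\psi=(1-\phi_0)(1-\phi_1)$ has absolute value less than $1$ at every
such point. Its spectral radius is thus less than $1$, and
$\psi^m\to0$ in $R/I$.

Put $\lambda_\alpha=1-(1-\phi_\alpha^m)^m$. This lies in
$y_\alpha^m\mathcal O[y_\alpha]$, so
$\|\lambda_\alpha\|_{w_{1-\alpha}}$ and $\|\lambda_0\lambda_1\|$ tend
to zero as $m\to\infty$. The product $(1-\lambda_0)(1-\lambda_1)$ is
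$\psi^m$ times an element of norm at most $1$. Hence
\[
1-\lambda_0-\lambda_1=(1-\lambda_0)(1-\lambda_1)-\lambda_0\lambda_1
\]
tends to zero in $R/I$, and it suffices to take $m$ large.
\end{proof}

As before, for a list $e_1,\dots,e_m$ we write $e_S=\sum_{j\in S}e_j$.

\begin{proposition}\label{p:approx}
Let $\mathcal H\subset R$ be finite and let $e_1,\dots,e_m\in W$.
There are $\Lambda\in W$ with $\Lambda(0)=e_{[m]}(0)$, and
$g_1,\dots,g_m\in R$, such that for all $h\in\mathcal H$ and
$S\subset[m]$
\[
\bigl[h(g_{[m]}-1)\bigr]_\Lambda\le\tfrac12
\qquad\text{and}\qquad
[hg_S]_\Lambda\le\max\bigl(\|h\|_{e_S},\tfrac12\bigr).
\]
\end{proposition}

\begin{proof}
We first treat one subset $S$. We claim that there are $e_j'\in W$
with $e_j'(0)=e_j(0)$, and $\lambda_0,\lambda_1,\lambda_*\in R$ with
sum $1$ modulo $I$, such that
\begin{equation}\label{eq:step}
\|h\pi\|_{e'_U}\le\max\bigl(\|h\|_{e_{U\cap U_\pi}},\tfrac12\bigr)
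\qquad\text{for all } h\in\mathcal H,\ U\subset[m].
\end{equation}
Here $\pi$ is any of $1,\lambda_0,\lambda_1,\lambda_*$, and $U_\pi$ is
respectively $[m]$, $[m]\setminus S$, $S$, or $\emptyset$.

Let $A$ contain $0$ and the supports of the elements of $\mathcal H$,
and apply Lemma~\ref{l:periodic}. Let $e_j'$ agree with $e_j$ on $A$
and be a combination of evaluations at points of $X_1$ if $j\in S$,
and of $X_0$ if $j\notin S$. Given $\delta<1$, choose $b_0,b_1$ by
Lemma~\ref{l:periodic}(b), and then $\lambda_0,\lambda_1,\lambda_*$ by
Lemma~\ref{l:unity}. For
$\ell=\sum_{\zeta\in X_\alpha}c_\zeta\ev_\zeta$ and $i\ge0$ we have
\[
z_\alpha^{-ib_\alpha}\,\ell(a+ib_\alpha)-\ell(a)
=\sum_\zeta c_\zeta\,\zeta^a\bigl((\zeta/z_\alpha)^{ib_\alpha}-1\bigr).
\]
Thus there is a constant $C$, depending only on $\ell$ and
$\mathcal H$, such that for $h\in\mathcal H$ and $f\in R$
\[
\|h\lambda_\alpha\|_\ell\le\max(\|h\|_\ell,C\delta)
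\qquad\text{and}\qquad
\|hf\|_\ell\le C\|f\|_{w_\alpha}.
\]
Apply these bounds to the two summands of
$e'_U=e'_{U\setminus S}+e'_{U\cap S}$. There are finitely many $U$,
so \eqref{eq:step} holds for small $\delta$. This proves the claim.

Now apply the claim to each subset $S\subset[m]$ in turn, obtaining
polynomials $\lambda_0^S,\lambda_1^S,\lambda_*^S$. After each step,
replace $e_j$ by $e_j'$ and replace $\mathcal H$ by
$\mathcal H\cdot\{1,\lambda_0^S,\lambda_1^S,\lambda_*^S\}$. Let
$\Lambda$ be the sum of the final $m$ functionals. Choose
$\pi_S\in\{1,\lambda_0^S,\lambda_1^S,\lambda_*^S\}$ for every $S$.
Using \eqref{eq:step} from the last step back to the first, we find,
for the original $\mathcal H$ and $e_j$,
\begin{equation}\label{eq:words}
\Bigl\|h\prod_S\pi_S\Bigr\|_\Lambda
\le\max\bigl(\|h\|_{e_U},\tfrac12\bigr),
\qquad\text{where } U=\bigcap_SU_{\pi_S}.
\end{equation}

Put $g_j=\prod_{S\ni j}\lambda_1^S\prod_{S\not\ni j}\lambda_0^S$. In
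the expansion of $\prod_S(\lambda_0^S+\lambda_1^S+\lambda_*^S)$, which
is $1$ modulo $I$, every term other than $g_1,\dots,g_m$ has
$U=\emptyset$. This gives the first inequality. Replacing the factor
indexed by $S$ with $\lambda_1^S$ shows in the same way that
$[h(g_S-\lambda_1^S)]_\Lambda\le\frac12$. The second inequality now
follows from \eqref{eq:words} applied to $h\lambda_1^S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chord}]
Suppose that there is no lift, and take the identity given by the
second part of Proposition~\ref{p:identity}. For each $u$ we have
$\sum_j(h_j)_u\otimes\ell_j(u)=0$. The vector $((h_j)_u)_j$ is
therefore a $K$-linear combination of integer vectors $(c_j)$ with
$\sum_jc_j\ell_j(u)=0$. So there are finitely many scalar multiples
$f_i$ of monomials, and integers $c_{ij}$, with
\[
h_j=\sum_ic_{ij}f_i
\qquad\text{and}\qquad
\|f_i\|_{\sum_jc_{ij}\ell_j}=0 .
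\]
Let $\mathcal H$ consist of the $h_j$ and the $f_i$. Form a list
$e_1,\dots,e_m$ with $\max_{i,j'}|c_{ij'}|$ copies of each of $\ell_j$
and $-\ell_j$ for $0\le j\le r$, and one further copy of $\ell_0$. Its
sum is $\ell_0$. Apply Proposition~\ref{p:approx}, so that
$\Lambda(0)=1$.

Write $g\approx g'$ if $[h(g-g')]_\Lambda\le\frac12$ for all
$h\in\mathcal H$. This equivalence relation is compatible with sums,
and $g_S\approx0$ whenever $e_S=0$. Let $G_j$ be the polynomial
attached to one copy of $\ell_j$. Using two-element sets $S$, we see
that the polynomial attached to any copy of $\pm\ell_j$ is equivalent
to $\pm G_j$. Hence $G_0\approx g_{[m]}\approx1$. Likewise
$\sum_jc_{ij}G_j\approx g_S$ for a set $S$ with
$e_S=\sum_jc_{ij}\ell_j$. It follows that
\[
\Bigl[\,\sum_{j=0}^rh_jG_j\Bigr]_\Lambda
=\Bigl[\,\sum_if_i\sum_jc_{ij}G_j\Bigr]_\Lambda\le\tfrac12 .
\]
For $j\ge1$ we have $[h_jG_j]_\Lambda<1$, since $h_j\in I$ or
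$\|h_j\|_{\ell_j}<1$. As $h_0=1$ and $G_0\approx1$, we conclude that
$[1]_\Lambda<1$. This contradicts Lemma~\ref{l:orth}.
\end{proof}

\end{document}
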